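\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\das}{D_{(A,\s)}}
\newcommand{\sas}{\Sym(A,\s)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

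\begin{document}

\title{Trace forms, maximal signatures, and a short proof of a theorem of
Astier and Unger}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the trace form of a finite field extension, we give a short proof of
the theorem of Astier and Unger that describes the elements of maximal
signature in an algebra with involution as weighted sums of hermitian squares.
Only textbook facts about forms are assumed. No local-global principle is
quoted, and singular elements need no separate treatment. We also recover the
applications to a theorem and a question of Procesi and Schacher.
\end{abstract}

\section{Introduction}

We give a short proof of the main theorem of Astier and Unger
\cite[Theorem~3.6]{AU}, which extends Artin's description of totally positive
elements to algebras with involution: a symmetric element has maximal
signature throughout a Harrison set exactly when it is a suitably weighted sum
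of hermitian squares, cf.\ Theorem~\ref{main}. Our tool is the trace form of a
field extension. Two hermitian forms that are isometric over a real closure
are isometric over a finite subextension $E$. They therefore become isometric
over the base field once multiplied by the trace form of $E$, and this trace
form has positive signature because $E$ has a real embedding. A prime ideal
argument in the Witt ring then produces the weights.

The first theorem of this kind is due to Procesi and Schacher \cite{PS}. Astier
and Unger obtain theirs from three sources: the hermitian version of Pfister's
local-global principle, due to Lewis and Unger \cite{LU}; Scharlau's theorem
that torsion in hermitian Witt groups is $2$-primary \cite{Sch1}; and a matrix
analysis of the representation of singular elements
\cite[Proposition~2.8]{AU}. The depth lies in the first of these. Its proofs
in \cite{LU}, \cite{BU} and \cite{First} reach a real closed field by combining
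the theorem of Bayer-Fluckiger and Lenstra on extensions of odd degree
\cite{BL} with a separate argument for quadratic extensions. The proof in
\cite{AU-Az}, which covers semilocal base rings, uses a pairing of hermitian
forms studied by Garrel and a hermitian law of inertia.

Our approach assumes none of these results. The trace form handles all finite
extensions at once, whatever their degree and whatever the type of the
involution, and gives a direct proof of the local-global statement that we need
(Proposition~\ref{descent}). Scharlau's theorem becomes unnecessary, and the
matrix analysis is replaced by a remark on form-preserving maps
(Lemma~\ref{rep}).

What we offer is the proof, not the statements. From \cite{AU} we keep the idea
of comparing multiples of two forms of maximal signature. The transfer identity
that we use is a case of Scharlau's Frobenius reciprocity, which also underlies
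\cite{BL}, and its use to annihilate Witt classes is in the spirit of the
induction theorems of Scharlau \cite{Sch1} and Dress \cite{Dress}. The
signature of a trace form goes back to Hermite and Sylvester, and the link
between orderings and prime ideals of the Witt ring to Harrison and to Lorenz
and Leicht \cite{LL}. We include the few lines needed to prove these three
facts.

\section{Hermitian forms and their signatures}

We fix notation and list the standard facts that will be used. General
references are \cite{Knus} and \cite{Sch2}.

\subsection{Forms over algebras with involution}

Throughout, $F$ is a field of characteristic not $2$, with Witt ring $W(F)$ and
(possibly empty) set of orderings $X_F$. A real closure at $P\in X_F$ is
written $F_P$. We fix a finite-dimensional simple $F$-algebra $A$ and an
involution $\s$ on $A$ whose fixed field in the centre of $A$ is $F$. Let
$\sas$ be the set of symmetric elements and $\sas^\x$ the set of invertible
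ones.

Hermitian forms are defined on finitely generated right $A$-modules. Such a
module is determined by its \emph{rank}, the number of its simple summands. Let
$\ell$ be the rank of $A$. For $u\in\sas$ we write $\qf{u}_\s$ for the form
$(x,y)\mapsto\s(x)uy$ on $A$. Up to isometry, the nonsingular forms of rank
$\ell$ are thus the $\qf{c}_\s$ with $c\in\sas^\x$. The set of values $h(x,x)$
of a form $h$ is denoted by $\das(h)$, and the extension of $h$ to a field
$E\supseteq F$ by $h_E$. The Witt group $W(A,\s)$ is a $W(F)$-module.

The next two facts are the Witt cancellation theorem and the diagonalization
theorem over division algebras \cite[Chapter~I, \S6]{Knus}, carried over to
$(A,\s)$ by Morita equivalence \cite[Chapter~I, Theorem~9.3.5]{Knus}.
\begin{enumerate}[(F1)]
\item Nonsingular hermitian forms with the same rank and the same class in
$W(A,\s)$ are isometric.
\item Every nonsingular hermitian form is an orthogonal sum of nonsingular
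forms of rank $e$, where $e=2$ if $A$ is split and $\s$ is symplectic, and
$e=1$ otherwise.
\end{enumerate}

\subsection{Signatures}\label{sec:sign}

Let $P\in X_F$ and $R=F_P$. We recall the definition of the signature
$\sign_P h$ of a nonsingular hermitian form $h$ from \cite{AU-Kneb} and
\cite[\S2.3]{AU}. There are two cases.
\begin{enumerate}[(a)]
\item Hermitian forms over $(A\ox_F R,\s\ox\id)$ are Morita equivalent to
hermitian forms over $D_P=R$, $R(\sqrt{-1})$ or $(-1,-1)_R$, with the standard
conjugation. Then $\sign_P h$ is the Sylvester signature of the form that
corresponds to $h_R$.
\item They are Morita equivalent to alternating forms over $R$ or to
skew-hermitian forms over $(-1,-1)_R$, or else the centre of $A\ox_F R$ is
$R\x R$. Then $\sign_P h=0$.
\end{enumerate}
In case (a) the map $\sign_P$ depends on the equivalence only through a sign.
In \cite{AU} these signs are fixed by a tuple $\eta$ of reference forms. We
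allow \emph{any} choice of sign at each $P$, so our results apply to every
$\eta$, and we omit $\eta$ from the notation.

The map $\sign_P$ is additive, is bounded on forms of a given rank, and does
not change when a form is scaled by an element of $F^\x$ that is positive at
$P$. Moreover:
\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item Nonsingular hermitian forms with the same rank and the same signature at
$P$ become isometric over $F_P$.
\end{enumerate}
In case (a) this is Sylvester's classification of forms. In case (b) a
nonsingular form over $A\ox_F R$ is determined by its underlying module.
Indeed, it is hyperbolic in the first and third situations. In the second it
corresponds to a multiple of $\qf{i}$, because every nonzero pure quaternion
over $R$ can be written as $\bar{x}ix$.

\subsection{Represented elements}

Let $u\in\sas$. Since $A$ is semisimple, the radical of $\qf{u}_\s$ has a
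complement $M$ in the right module $A$. The restriction of $\qf{u}_\s$ to $M$
is nonsingular and, up to isometry, independent of $M$. It is denoted by
$\qf{u}_\s^\ns$.

\begin{lemma}\label{rep}
A nonsingular hermitian form $\psi$ represents $u$ if and only if
$\qf{u}_\s^\ns$ is isometric to an orthogonal summand of $\psi$.
\end{lemma}

\begin{proof}
The form $\qf{u}_\s^\ns$ takes the value $u$ at the component of $1$ in $M$.
Conversely, if $\psi(x,x)=u$, then $\psi(xy,xz)=\s(y)uz$ for all $y,z\in M$. So
$y\mapsto xy$ is a form-preserving map from $\qf{u}_\s^\ns$ to $\psi$. As
$\qf{u}_\s^\ns$ is nonsingular, this map is injective and its image is an
orthogonal summand.
\end{proof}

\section{Maximal elements as sums of hermitian squares}

We first recall the notion of positivity introduced in
\cite[Definition~3.1]{AU}.

\begin{defi}
Let $P\in X_F$. A nonsingular hermitian form is \emph{maximal at $P$} if no
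nonsingular hermitian form of the same rank has larger signature at $P$. An
element $u\in\sas$ is \emph{maximal at $P$} if $\qf{u}_\s^\ns$ is.
\end{defi}

For invertible $u$ this says that $\sign_P\qf{u}_\s$ is the largest of the
numbers $\sign_P\qf{c}_\s$ with $c\in\sas^\x$. The following observation is
essentially \cite[Proposition~3.2]{AU}.

\begin{lemma}\label{sum}
An orthogonal sum of nonsingular hermitian forms is maximal at $P$ if and only
if every summand is.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest signature at $P$ in rank $e$. By (F2), every
nonsingular form has rank $je$ for some $j$, and the largest signature in that
rank is $j\mu$. Thus the signature and its largest possible value are both
additive.
\end{proof}

For the rest of this section we fix $b_1,\ldots,b_t\in F^\x$ and put
\begin{align*}
\pi&=\pf{b_1,\ldots,b_t}=\qf{1,b_1}\ox\cdots\ox\qf{1,b_t},\\
Y&=H(b_1,\ldots,b_t)=\{P\in X_F\mid b_1,\ldots,b_t\in P\}.
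\end{align*}

\subsection{Descent from the real closures}

\begin{prop}\label{descent}
Let $\vf$ and $\psi$ be nonsingular hermitian forms over $(A,\s)$ with the same
rank, and with the same signature at every $P\in Y$. Then
$N\x\pi\ox\vf\simeq N\x\pi\ox\psi$ for some integer $N\geq1$.
\end{prop}

\begin{proof}
Let $I\subseteq W(F)$ be the annihilator of $\vf-\psi\in W(A,\s)$. By (F1) it
suffices to show that $N\pi\in I$ for some $N\geq 1$.

\emph{Step 1: for each $P\in Y$, the ideal $I$ contains a form of positive
signature at $P$.} By (F3) there is an isometry $\vf_{F_P}\to\psi_{F_P}$. The
entries of its matrix, with respect to $F$-bases of the two modules, generate a
finite extension $E\subseteq F_P$ of $F$. So it restricts to an isometry
$f\colon\vf_E\to\psi_E$. Let $q$ be the trace form
$(x,y)\mapsto\Tr_{E/F}(xy)$ on $E$. We have
\[
(\id_A\ox\Tr_{E/F})\bigl(\vf_E(m\ox x,\,m'\ox y)\bigr)=q(x,y)\,\vf(m,m'),
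\]
and likewise for $\psi$. Hence $f$, viewed as an $A$-linear map, is an isometry
$q\ox\vf\to q\ox\psi$. Now $E\ox_F F_P\cong F_P^{\,r}\x F_P(\sqrt{-1})^s$, with
$r\geq1$ because $E\subseteq F_P$. Over $F_P$ the form $q$ therefore becomes
$r\x\qf{1}\perp s\x\qf{2,-2}$. Thus $q\in I$ and $\sign_P q=r>0$.

\emph{Step 2.} Suppose that $I$ contains none of the elements $N\pi$ with
$N\geq1$. They are closed under multiplication, since $\pi^2=2^t\pi$, so some
prime ideal $\fp\supseteq I$ contains none of them either. Then $W(F)/\fp$ is a
domain of characteristic $0$. As $\qf{c}^2=1$, the image of $\qf{c}$ in this
domain is a sign $\chi(c)=\pm1$. The map $\chi$ is multiplicative and
$\chi(-1)=-1$. If $\chi(c)=\chi(d)=1$, then $c+d\neq0$, and
$\qf{c,d}\simeq\qf{c+d,\,cd(c+d)}$ gives $2=2\chi(c+d)$. Therefore
$P=\{0\}\cup\ker\chi$ is an ordering of $F$, and $\fp$ is the kernel of
$\sign_P\colon W(F)\to\Z$. From $\pi\notin\fp$ we get $P\in Y$. But then
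$I\subseteq\fp$ contradicts Step~1.
\end{proof}

\begin{remark}
Taking $\pi=\qf{1,1}$ and $\psi=-\vf$ shows that a form whose signatures all
vanish is torsion, which is the principle of Lewis and Unger \cite{LU}. A
version for preorderings is proved in \cite{BU}.
\end{remark}

\subsection{The main theorem}

\begin{thm}[Astier--Unger]\label{main}
Let $a\in\sas^\x$ be maximal at every $P\in Y$. For $u\in\sas$, invertible or
not, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $u$ is maximal at every $P\in Y$.
\item $u\in\das(2^k\x\pi\ox\qf{a}_\s)$ for some $k\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $h=\qf{u}_\s^\ns$ and let $r$ be its rank. By Lemma~\ref{rep}, $(ii)$ says
that $h$ is an orthogonal summand of $2^k\x\pi\ox\qf{a}_\s$ for some $k$.

$(i)\Rightarrow(ii)$: The forms $\ell\x h$ and $r\x\qf{a}_\s$ both have rank
$\ell r$. By Lemma~\ref{sum} both are maximal at every $P\in Y$, so their
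signatures agree on $Y$. Proposition~\ref{descent} gives
\[
N\ell\x\pi\ox h\simeq Nr\x\pi\ox\qf{a}_\s
\]
for some $N\geq 1$. Since $\qf{1}$ is a summand of $\pi$, the form $h$ is a
summand of the left-hand side. It is therefore a summand of
$2^k\x\pi\ox\qf{a}_\s$ as soon as $2^k\geq Nr$.

$(ii)\Rightarrow(i)$: Let $P\in Y$. The form $2^k\x\pi\ox\qf{a}_\s$ is a sum of
copies of $\qf{a}_\s$, each scaled by an element that is positive at $P$. By
Lemma~\ref{sum} it is maximal at $P$, and so is its summand $h$.
\end{proof}

\section{The theorem and the question of Procesi and Schacher}

The proof of the main theorem is now complete. We add a short derivation of its
two applications in \cite[\S4]{AU}.

For $u\in\sas$ let $T_u$ be the quadratic form $x\mapsto\Trd_A(\s(x)ux)$ on the
$F$-vector space $A$. The form $T_1$ is nonsingular. Let $X_\s$ be the set of
orderings at which it is positive definite.

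\begin{lemma}\label{psd}
Let $P\in X_\s$. Then $\sign_P\qf{1}_\s\neq0$. If the sign of $\sign_P$ is
chosen to make this number positive, then $u\in\sas$ is maximal at $P$ if and
only if $T_u$ is positive semidefinite at $P$. In particular, $1$ is then
maximal at $P$.
\end{lemma}

\begin{proof}
Let $R=F_P$. Since $T_1$ stays positive definite over $R$, the form
$\qf{1}_\s\perp\qf{1}_\s$ is anisotropic over $R$. So it is not isometric to
$\qf{1}_\s\perp\qf{-1}_\s$ over $R$, and (F3) gives $\sign_P\qf{1}_\s\neq0$. We
are thus in case (a) of Section~\ref{sec:sign}. The form over $D_P$ that
corresponds to $\qf{1}_\s$ is anisotropic, hence definite, and $\s\ox\id$ is
its adjoint involution. We may therefore identify $(A\ox_F R,\s\ox\id)$ with
$M_n(D_P)$ under conjugate transposition $*$, so that $\qf{u}_\s$ corresponds
to the form with Gram matrix $u$.

Let $h=\qf{u}_\s^\ns$ have rank $r$. The form $r\x\qf{1}_\s$ corresponds to a
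positive definite form, so it is maximal at $P$. By Lemma~\ref{sum}, $h$ is
maximal if and only if $\ell\x h$ has the same signature as $r\x\qf{1}_\s$,
that is, if and only if the matrix $u$ is positive semidefinite. Finally,
$\Trd(x^*ux)$ is a fixed positive multiple of $\sum_j x_j^*ux_j$, where the
$x_j$ are the columns of $x$. So $u$ is positive semidefinite if and only if
$T_u$ is.
\end{proof}

\subsection{The theorem}

The following is the hermitian squares version of \cite[Theorem~5.4]{PS}, cf.\
\cite[Theorem~4.16]{AU}.

\begin{cor}
Let $T_1\simeq\qf{b_1,\ldots,b_t}$ and $u\in\sas$. Then $T_u$ is positive
semidefinite at every $P\in X_\s$ if and only if
$u\in\das(2^k\x\pf{b_1,\ldots,b_t}\ox\qf{1}_\s)$ for some $k\in\N$.
\end{cor}

\begin{proof}
We have $X_\s=H(b_1,\ldots,b_t)$. Apply Lemma~\ref{psd} and
Theorem~\ref{main} with $a=1$.
\end{proof}

\subsection{The question}

Procesi and Schacher asked whether the weights can be omitted. Klep and Unger
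\cite{KU} showed that in general they cannot. Let $\widetilde X_F$ be the set
of orderings $P$ for which $\sign_P$ is not the zero map. Astier and Unger
restated the question in terms of $\widetilde X_F$ and answered it as follows
\cite[Theorem~4.18]{AU}.

\begin{cor}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item The sums of hermitian squares $\sum_i\s(x_i)x_i$ are exactly the
$u\in\sas$ for which $T_u$ is positive semidefinite at every
$P\in\widetilde X_F$.
\item $\widetilde X_F=X_\s$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{psd} gives $X_\s\subseteq\widetilde X_F$, and $(i)$ applied to $u=1$
gives the reverse inclusion. Conversely, assume $(ii)$ and choose the signs as
in Lemma~\ref{psd}. At orderings outside $\widetilde X_F$ every element is
maximal. Hence $1$ is maximal on all of $X_F$, and $u$ is maximal on all of
$X_F$ if and only if $T_u$ is positive semidefinite on $\widetilde X_F$. Now
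apply Theorem~\ref{main} with $a=1$ and $Y=H(1)=X_F$.
\end{proof}

\end{document}
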